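\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\begin{document}
\title{\bf The $q$-Onsager algebra, the algebra $U^+_q$,\\
and an identity for $q$-Weyl pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Terwilliger proved that the graded algebra associated with the $q$-Onsager algebra $\mathcal O_q$ is the positive part $U^+_q$ of $U_q(\widehat{\mathfrak{sl}}_2)$. He also introduced an algebra $\square_q$, and proved that it factors as $U^+_q\otimes U^+_q$ and contains a copy of $\mathcal O_q$. We give a short, self-contained proof of these results, over any field and for any nonzero $q$ with $q^2\neq 1$. The proof rests on one commutation rule for the $q$-commutator maps of two elements that satisfy a $q$-Weyl relation. Three applications of this rule give both the $q$-Dolan/Grady relations and the compatibility of the $q$-Serre relations with the $q$-Weyl relations.
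\end{abstract}

\section{Introduction}

This paper concerns two of the tridiagonal algebras defined in \cite{TwoRel}. For elements $x,z$ of an algebra, put
\begin{equation}\label{eq:S}
S(x,z)=x^3z-[3]_q\,x^2zx+[3]_q\,xzx^2-zx^3,
\end{equation}
where $[3]_q=q^2+1+q^{-2}$. The first algebra is the positive part $U^+_q$ of $U_q(\widehat{\mathfrak{sl}}_2)$ \cite{lusztig}. Its generators $X,Y$ are subject to the $q$-Serre relations
\begin{equation}\label{eq:serre}
S(X,Y)=0,\qquad\qquad S(Y,X)=0.
\end{equation}
The second is the $q$-Onsager algebra $\mathcal O_q$ \cite{bas,TwoRel}. Its generators $A,B$ are subject to the $q$-Dolan/Grady relations
\begin{equation}\label{eq:dg}
S(A,B)=\rho\,(BA-AB),\qquad\qquad S(B,A)=\rho\,(AB-BA),
\end{equation}
where $\rho=(q^2-q^{-2})^2$.
\medskip

\noindent
Terwilliger \cite{pospart} obtained two main results about these algebras. The first says that $U^+_q$ is the graded algebra associated with the filtration of $\mathcal O_q$ by word length (Theorem \ref{thm:gr} below). The second involves an algebra $\square_q$ with four generators arranged in a cycle, in which neighbors satisfy a $q$-Weyl relation and opposite generators satisfy the $q$-Serre relations. It says that $\square_q$ factors as $U^+_q\otimes U^+_q$, and that $\mathcal O_q$ embeds in $\square_q$ (Theorems \ref{thm:tensor} and \ref{thm:embed}). For later work that builds on these results, see \cite{post,zhu}.
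\medskip

\noindent
The proof in \cite{pospart} constructs a basis for an auxiliary algebra $\widetilde\square_q$, and checks two identities by separate expansions in that basis \cite[Propositions 7.3, 8.6]{pospart}. The first expansion takes two tables. The second takes four multiplication tables, twelve reduction formulas, and a table of coefficients for 34 basis vectors. The conclusions are then carried along two quotient maps $\widetilde\square_q\to\widehat\square_q\to\square_q$, whose kernels have to be determined.
\medskip

\noindent
There are other approaches to the first result. In characteristic zero and away from roots of unity, see the basis theorem of Ito and Terwilliger \cite[Theorem 2.1]{ITaug} and Kolb's theory of quantum symmetric Kac--Moody pairs \cite{kolb}, which extends work of Letzter. Kolb and Yakimov \cite[Theorems A, B]{KY} treat the associated graded algebras for a much larger class of coideal subalgebras, with roots of unity allowed. They use Drinfeld and Heisenberg doubles of pre-Nichols algebras. The deformed Serre relations, which generalize (\ref{eq:dg}), have been derived using $\imath$divided powers \cite{CLW}, star products and bivariate $q$-Hermite polynomials \cite{CKY}, and the adjoint action of a quantum group \cite{carlini}.
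\medskip

\noindent
Our purpose is to give a simpler proof of both results of \cite{pospart}, under the original hypotheses. The one expansion that we need is Lemma \ref{lem:key}, which compares two expressions of four terms each. Applying this lemma three times gives a chain of three equations. The last equation is the first of Terwilliger's two identities, and the other two equations yield his second identity. We then construct a $\square_q$-module $U^+_q\otimes U^+_q$ directly, and finish by comparing leading terms. The proof uses no Hopf algebra theory, does not pass through $\widetilde\square_q$ or $\widehat\square_q$, and quotes no results.
\medskip

\noindent
Several ingredients are borrowed. The statement of Corollary \ref{cor:cycle} and the idea of taking leading terms in $\square_q$ are from \cite{pospart}, and our module is a variant of the one in \cite[Section 6]{pospart}. We check the $q$-Serre relations on this module in the manner of Kashiwara \cite[Section 3.4]{kashiwara}; see also \cite{post}. Our $q$-commutator maps are rescalings of the quantum adjoints in \cite{lusaut}, and Lemma \ref{lem:key} is an instance of the familiar $q$-Jacobi identity. What appears to be new is that this one instance replaces all of the calculations in \cite[Sections 7, 8]{pospart}.
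\medskip

\noindent
Sections 2--4 contain the notation and the statements. The proofs are in Sections 5--7.

\section{Preliminaries}

We work over an arbitrary field $\mathbb F$. Algebras are associative and unital, and tensor products are taken over $\mathbb F$. We write $\mathbb N=\{0,1,2,\ldots\}$ and $\mathbb Z_4=\mathbb Z/4\mathbb Z$. The scalar $q\in\mathbb F$ is nonzero with $q^2\neq1$, and it may be a root of unity. For $n\in\mathbb Z$ put $[n]_q=(q^n-q^{-n})/(q-q^{-1})$. For elements $u,v$ of an algebra put $[u,v]=uv-vu$.
\medskip

\noindent
The expression $S(x,z)$ in (\ref{eq:S}) is linear in $z$. Neither $S(x,z)$ nor the scalar $\rho=(q^2-q^{-2})^2$ changes when $q$ is replaced by $q^{-1}$.

\section{The algebra $U^+_q$ and the $q$-Onsager algebra}

\begin{definition}
The algebra $U^+=U^+_q$ is presented by the generators $X,Y$ and the relations (\ref{eq:serre}). The algebra $\mathcal O=\mathcal O_q$ is presented by the generators $A,B$ and the relations (\ref{eq:dg}).
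\end{definition}

\noindent
The relations (\ref{eq:serre}) are homogeneous, so $U^+=\bigoplus_{n\in\mathbb N}U^+_n$, where $U^+_n$ is spanned by the words of length $n$ in $X,Y$. Let $\mathcal O_n$ be the span of the words of length at most $n$ in $A,B$, and put $\mathcal O_{-1}=0$. The associated graded algebra is
\[
\overline{\mathcal O}=\bigoplus_{n\in\mathbb N}\overline{\mathcal O}_n,
\qquad\qquad
\overline{\mathcal O}_n=\mathcal O_n/\mathcal O_{n-1}.
\]
It is generated by $\overline A=A+\mathcal O_0$ and $\overline B=B+\mathcal O_0$. These satisfy the $q$-Serre relations, because the right-hand sides in (\ref{eq:dg}) lie in $\mathcal O_3$. So we have an algebra homomorphism
\[
\psi:U^+\to\overline{\mathcal O},\qquad X\mapsto\overline A,\qquad Y\mapsto\overline B,
\]
and $\psi(U^+_n)=\overline{\mathcal O}_n$ for all $n\in\mathbb N$.

\begin{theorem}\label{thm:gr}
{\rm (See \cite[Theorem 4.4]{pospart}.)}
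The homomorphism $\psi$ is bijective.
\end{theorem}

\noindent
We prove Theorem \ref{thm:gr} in Section 7.

\section{The algebra $\square_q$}

\begin{definition}
(See \cite[Definition 5.1]{pospart}.)
The algebra $\square_q$ is presented by the generators $\{x_i\}_{i\in\mathbb Z_4}$ and the relations
\begin{equation}\label{eq:box}
\frac{qx_ix_{i+1}-q^{-1}x_{i+1}x_i}{q-q^{-1}}=1,
\qquad\quad S(x_i,x_{i+2})=0\qquad\quad(i\in\mathbb Z_4).
\end{equation}
We write $\square_q^{\rm even}$ for the subalgebra generated by $x_0,x_2$, and $\square_q^{\rm odd}$ for the subalgebra generated by $x_1,x_3$.
\end{definition}

\noindent
By (\ref{eq:box}) there are surjective algebra homomorphisms
\begin{align*}
\theta_0&:U^+\to\square_q^{\rm even},& X&\mapsto x_0,& Y&\mapsto x_2,\\
\theta_1&:U^+\to\square_q^{\rm odd},& X&\mapsto x_1,& Y&\mapsto x_3.
\end{align*}

\begin{theorem}\label{thm:tensor}
{\rm (See \cite[Proposition 5.5]{pospart}.)}
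Both $\theta_0$ and $\theta_1$ are algebra isomorphisms. Moreover, multiplication gives a vector space isomorphism $\square_q^{\rm even}\otimes\square_q^{\rm odd}\to\square_q$.
\end{theorem}

\begin{theorem}\label{thm:embed}
{\rm (See \cite[Proposition 5.6, Theorem 10.33]{pospart}.)}
For all nonzero $a,b\in\mathbb F$, the assignment
\[
A\mapsto ax_0+a^{-1}x_1,\qquad\qquad B\mapsto bx_2+b^{-1}x_3
\]
extends to an injective algebra homomorphism $\sharp:\mathcal O\to\square_q$.
\end{theorem}

\noindent
We prove Theorem \ref{thm:tensor} in Section 6 and Theorem \ref{thm:embed} in Section 7.

\section{An identity for $q$-Weyl pairs}

In this section $\mathcal A$ is any algebra and $x,y\in\mathcal A$. For $r\in\mathbb Z$ define linear maps $e_r,f_r:\mathcal A\to\mathcal A$ by
\[
e_r(u)=\frac{q^rxu-q^{-r}ux}{q-q^{-1}},
\qquad\qquad
f_r(u)=\frac{q^ryu-q^{-r}uy}{q-q^{-1}}.
\]
These maps commute with multiplication by central elements. From the definition,
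\begin{equation}\label{eq:basic}
e_r(x^n)=[r]_q\,x^{n+1}\quad(n\in\mathbb N),
\qquad\quad
S(x,u)=(q-q^{-1})^3\,e_{-1}e_0e_1(u).
\end{equation}
We call $(x,y)$ a {\it $q$-Weyl pair with constant $c$} if the element
\[
c=\frac{qxy-q^{-1}yx}{q-q^{-1}}
\]
is central in $\mathcal A$.

\begin{lemma}\label{lem:key}
Let $(x,y)$ be a $q$-Weyl pair with constant $c$. Then for $r\in\mathbb Z$ and $u\in\mathcal A$,
\[
f_{r-1}e_r(u)=e_{r+1}f_r(u)-[2r]_q\,cu.
\]
\end{lemma}

\begin{proof}
We have
\begin{align*}
(q-q^{-1})^2\,e_{r+1}f_r(u)&=q^{2r+1}xyu-q\,xuy-q^{-1}yux+q^{-2r-1}uyx,\\
(q-q^{-1})^2\,f_{r-1}e_r(u)&=q^{2r-1}yxu-q\,xuy-q^{-1}yux+q^{-2r+1}uxy.
\end{align*}
On subtracting, the middle terms cancel and we are left with $(q-q^{-1})(q^{2r}cu-q^{-2r}uc)$. This equals $(q-q^{-1})^2[2r]_q\,cu$.
\end{proof}

\begin{proposition}\label{prop:triple}
Let $(x,y)$ and $(y,z)$ be $q$-Weyl pairs in $\mathcal A$, with constants $c$ and $d$ respectively. Then
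\begin{enumerate}
\item[\rm (i)] $y\,S(x,z)=q^4\,S(x,z)\,y$;
\item[\rm (ii)] $S(x+y,z)=S(x,z)+\rho c\,[z,x+y]$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $z_1=e_1(z)$, $z_2=e_0(z_1)$, $z_3=e_{-1}(z_2)$, so that $S(x,z)=(q-q^{-1})^3z_3$. By hypothesis $f_1(z)=d$. Apply Lemma \ref{lem:key} with $(r,u)=(1,z)$, $(0,z_1)$, $(-1,z_2)$ in turn. Using (\ref{eq:basic}) we get
\begin{align}
f_0(z_1)&=e_2(d)-[2]_q\,cz=[2]_q(dx-cz),\label{eq:one}\\
f_{-1}(z_2)&=e_1f_0(z_1)=[2]_q(dx^2-cz_1),\label{eq:two}\\
f_{-2}(z_3)&=e_0f_{-1}(z_2)+[2]_q\,cz_2=0.\label{eq:three}
\end{align}
Equation (\ref{eq:three}) says that $q^{-2}yz_3=q^2z_3y$, which is (i).

For (ii), note that the maps attached to $x+y$ are $g_r=e_r+f_r$. They satisfy
\[
g_1(z)=z_1+d,\qquad g_0(d)=0,\qquad g_{-1}(x)=-x^2-c,\qquad g_1+g_{-1}=[2]_q\,g_0.
\]
By (\ref{eq:one}) we have $g_0g_1(z)=z_2+[2]_q(dx-cz)$. Now apply $g_{-1}$ and use (\ref{eq:two}):
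\begin{align*}
g_{-1}g_0g_1(z)
&=z_3+[2]_q\bigl(dx^2-cz_1-d(x^2+c)-c\,g_{-1}(z)\bigr)\\
&=z_3-[2]_q\,c\,\bigl(g_1(z)+g_{-1}(z)\bigr)\\
&=z_3-[2]_q^2\,c\,g_0(z).
\end{align*}
Multiplying by $(q-q^{-1})^3$ gives (ii), since $\rho=(q-q^{-1})^2[2]_q^2$.
\end{proof}

\begin{corollary}\label{cor:cycle}
Let $\{x_i\}_{i\in\mathbb Z_4}$ be elements of $\mathcal A$ such that each $(x_i,x_{i+1})$ is a $q$-Weyl pair, with constant $c_i$. Put $S_i=S(x_i,x_{i+2})$. Then
\begin{enumerate}
\item[\rm (i)] $x_{i\pm1}S_i=q^{\pm4}S_i\,x_{i\pm1}$ for $i\in\mathbb Z_4$;
\item[\rm (ii)] the elements $A=x_0+x_1$ and $B=x_2+x_3$ satisfy
\[
S(A,B)=S_0+S_1+\rho c_0[B,A],\qquad S(B,A)=S_2+S_3+\rho c_2[A,B].
\]
\end{enumerate}
\end{corollary}

\begin{proof}
Reversing a $q$-Weyl pair gives a $q^{-1}$-Weyl pair with the same constant. So Proposition \ref{prop:triple} applies to the triple $(x_i,x_{i+1},x_{i+2})$, and with $q^{-1}$ in place of $q$ it applies to the triple $(x_i,x_{i-1},x_{i-2})$. Since $x_{i-2}=x_{i+2}$, this gives (i). The triples $(x_0,x_1,x_2)$ and $(x_1,x_0,x_3)$ also give
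\[
S(A,x_2)=S_0+\rho c_0[x_2,A],\qquad S(A,x_3)=S_1+\rho c_0[x_3,A].
\]
The sum of these is the first equation in (ii). For the second, add $2$ to every index.
\end{proof}

\section{The algebra $\square_q$, revisited}

In this section we prove Theorem \ref{thm:tensor}. The four $q$-Weyl relations in (\ref{eq:box}) are equivalent to
\begin{equation}\label{eq:rr}
x_{i\pm1}x_i=q^{\pm2}x_ix_{i\pm1}+1-q^{\pm2}\qquad\qquad(i=0,2).
\end{equation}

\begin{lemma}\label{lem:module}
There is a $\square_q$-module structure on $U^+\otimes U^+$ in which $\theta_0(u)\theta_1(v)$ sends $1\otimes1$ to $u\otimes v$ for all $u,v\in U^+$.
\end{lemma}

\begin{proof}
Let $T$ be the free algebra on two letters $t_0,t_2$, and let $J$ be the two-sided ideal generated by $S(t_0,t_2)$ and $S(t_2,t_0)$. Identify $T/J$ with $U^+$ via $t_0\mapsto X$, $t_2\mapsto Y$.

We define linear operators $\{x_i\}_{i\in\mathbb Z_4}$ on $V=T\otimes U^+$. For $i=0,2$, a word $w\in T$, and $v\in U^+$, put
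\begin{gather*}
x_i(w\otimes v)=t_iw\otimes v,\qquad
x_1(1\otimes v)=1\otimes Xv,\qquad
x_3(1\otimes v)=1\otimes Yv,\\
x_{i\pm1}(t_iw\otimes v)=q^{\pm2}x_ix_{i\pm1}(w\otimes v)+(1-q^{\pm2})\,w\otimes v.
\end{gather*}
Each nonempty word is uniquely of the form $t_iw$, so this defines $x_1,x_3$ by recursion on word length. The operators satisfy (\ref{eq:rr}) by construction. Hence Corollary \ref{cor:cycle}(i) applies to the operators $S_i=S(x_i,x_{i+2})$ in ${\rm End}(V)$. We use it twice.

First, $S_1$ and $S_3$ vanish on $1\otimes U^+$ by (\ref{eq:serre}). They commute with $x_0$ and $x_2$ up to nonzero scalars, so they vanish on all of $V$.

Second, the subspace $N=J\otimes U^+$ is the sum of the subspaces $pS_kV$, where $k\in\{0,2\}$ and $p$ is a word in $x_0,x_2$. It is invariant under $x_0,x_2$. For $j\in\{1,3\}$ we have $x_jS_kV=S_kx_jV\subseteq N$. By (\ref{eq:rr}) and induction on the length of $p$, it follows that $x_jpS_kV\subseteq N$. So $N$ is invariant under $x_1,x_3$ as well.

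The four operators therefore act on $V/N=U^+\otimes U^+$, where they satisfy all of the relations (\ref{eq:box}). By the defining formulas, $\theta_1(v)$ sends $1\otimes1$ to $1\otimes v$, and $\theta_0(u)$ sends $1\otimes v$ to $u\otimes v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tensor}]
Consider the linear map
\[
m:U^+\otimes U^+\to\square_q,\qquad u\otimes v\mapsto\theta_0(u)\theta_1(v).
\]
It is surjective, because (\ref{eq:rr}) lets us move the even generators in any word to the left of the odd ones, at the cost of shorter words. It is injective, because by Lemma \ref{lem:module} the map $h\mapsto h(1\otimes1)$ is a left inverse. Restricting $m$ to $U^+\otimes1$ and $1\otimes U^+$ shows that $\theta_0$ and $\theta_1$ are injective, and hence are isomorphisms. The multiplication map in the theorem is then the bijection $m\circ(\theta_0^{-1}\otimes\theta_1^{-1})$.
\end{proof}

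\section{The $q$-Onsager algebra, revisited}

\begin{proof}[Proof of Theorems \ref{thm:gr} and \ref{thm:embed}]
Fix nonzero $a,b\in\mathbb F$. Apply Corollary \ref{cor:cycle}(ii) to the elements $ax_0$, $a^{-1}x_1$, $bx_2$, $b^{-1}x_3$ of $\square_q$. For these elements $(c_0,c_1,c_2,c_3)=(1,b/a,1,a/b)$, and every $S_i$ is zero. So $ax_0+a^{-1}x_1$ and $bx_2+b^{-1}x_3$ satisfy (\ref{eq:dg}), and the homomorphism $\sharp$ exists.

Let $\flat:U^+\to\square_q$ be the homomorphism with $X\mapsto ax_0$ and $Y\mapsto bx_2$. It is the automorphism $X\mapsto aX$, $Y\mapsto bY$ of $U^+$ followed by $\theta_0$, so it is injective by Theorem \ref{thm:tensor}.

Give $x_0,x_2$ degree $1$ and $x_1,x_3$ degree $-1$. The relations (\ref{eq:box}) are homogeneous, so this defines a $\mathbb Z$-grading of $\square_q$. Let $\pi_n$ be the projection onto the component of degree $n$. For a word $w$ of length $n$ in two letters,
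\[
\sharp\bigl(w(A,B)\bigr)=\flat\bigl(w(X,Y)\bigr)+(\mbox{terms of degree less than $n$}).
\]
Consequently $\pi_n\circ\sharp$ vanishes on $\mathcal O_{n-1}$, and the induced linear map $\varphi_n:\overline{\mathcal O}_n\to\square_q$ satisfies
\[
\varphi_n\circ\psi=\flat\qquad\mbox{on $U^+_n$}.
\]
Since $\flat$ is injective, the surjection $\psi:U^+_n\to\overline{\mathcal O}_n$ is a bijection for every $n\in\mathbb N$. This proves Theorem \ref{thm:gr}.

It also follows that each $\varphi_n$ is injective. Given $0\neq h\in\mathcal O$, take $n$ minimal with $h\in\mathcal O_n$. Then $\pi_n(\sharp(h))=\varphi_n(h+\mathcal O_{n-1})\neq0$. So $\sharp$ is injective, which proves Theorem \ref{thm:embed}.
\end{proof}

\noindent
The version of Theorem \ref{thm:embed} with central parameters follows at once. The algebra $\widehat\square_q$ of \cite{pospart} is presented like $\square_q$, except that it has additional invertible central generators $\{c_i\}_{i\in\mathbb Z_4}$, and the $1$ on the right-hand side of the $q$-Weyl relation in (\ref{eq:box}) is replaced by $c_i$.

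\begin{corollary}
{\rm (See \cite[Theorem 10.34]{pospart}.)}
Let $\{\alpha_i\}_{i\in\mathbb Z_4}$ be Laurent polynomials in $c_0,c_1,c_2,c_3$ such that $\alpha_0\alpha_1c_0=\alpha_2\alpha_3c_2=1$ in $\widehat\square_q$. Then
\[
A\mapsto\alpha_0x_0+\alpha_1x_1,\qquad\qquad B\mapsto\alpha_2x_2+\alpha_3x_3
\]
defines an injective algebra homomorphism $\mathcal O\to\widehat\square_q$.
\end{corollary}

\begin{proof}
The homomorphism exists by Corollary \ref{cor:cycle}(ii), applied to the elements $\alpha_ix_i$, for which the constants are $\alpha_i\alpha_{i+1}c_i$. Compose it with the homomorphism $\widehat\square_q\to\square_q$ given by $x_i\mapsto x_i$, $c_i\mapsto1$. The result is the injective map $\sharp$, with $a,b$ the images of $\alpha_0,\alpha_2$.
\end{proof}

\section{A direction for future research}

The relations (\ref{eq:dg}) are the deformed Serre relations attached to the Cartan integer $-2$.

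\begin{problem}
Find an analog of the chain (\ref{eq:one})--(\ref{eq:three}) for an arbitrary Cartan integer, and use it to give an elementary derivation of the deformed Serre relations in \cite{CKY,CLW}.
\end{problem}

\end{document}
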